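\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Roman{Thm}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\bbD}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\he}{h_{\rm exp}}
\newcommand{\hp}{h_{\rm path}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{Core Entropy and Expanding Factors of Arbitrary Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The core entropy of a post-critically finite polynomial is the best rate of expansion of a monotone factor of its filled Julia set. We study this rate, $\he(f)$, for an arbitrary rational map $f$ of degree $d\ge2$ acting on the sphere. We compare it with $\hp(f)$, the least entropy needed to connect points by paths, and prove that $\frac14\hp\le\he\le\hp\le\frac12\log d$. The first quantity is lower semi-continuous in $f$. The second is upper semi-continuous, and equals $\frac12\log d$ exactly for Latt\`es maps. It follows that $f$ has a non-trivial expanding quotient if and only if the diameter of the sphere, in the metric pulled back by $f^n$, grows exponentially, and that such maps form an open set. No assumption is made on the critical orbits.
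\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let ${\rm Rat}_d$ be the space of rational maps $f:\CC\to\CC$ of degree $d\ge2$. We develop a theory of core entropy that applies to every member of ${\rm Rat}_d$. The Julia set may be disconnected or fail to be locally connected. Recurrent critical points, Cremer points and rotation domains are all allowed.

W.~Thurston defined the core entropy of a post-critically finite (PCF) polynomial as its topological entropy $h(\Hc,f)$ on the Hubbard tree $\Hc$ \cite{Thurston}. Its continuity was proved by Tiozzo \cite{Tiozzo} and by Dudko and Schleicher \cite{DS} in degree two, and by Gao and Tiozzo \cite{GT} in every degree. Two later works remove the PCF assumption in every degree. Luo, Tan, Yang and Yao \cite{LTYY} replace the Hubbard tree by a sub-continuum of the maximal dendrite factor of a connected Julia set. Gao \cite{Gao} proves that the biaccessibility dimension gives a continuous extension to all polynomials. These works rest on external rays and on the tree-like shape of the filled Julia set.

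A general rational map has neither. For PCF maps with non-empty Fatou set, Dudko, Hlushchanka and Schleicher \cite{DHS} found a substitute for the dendrite factor. Collapsing the Fatou components gives a maximal expanding quotient, which is a tree-like union of spheres and arcs. It is a single point exactly for the {\em crochet maps}, whose post-critical set lies in a connected invariant graph of entropy zero. Park \cite{Park} proved that a hyperbolic PCF map is a crochet map if and only if its Julia set has conformal dimension one. For PCF maps with empty Fatou set, rates of expansion were studied by Bonk and Meyer \cite{BM}, and Yin \cite{Yin} characterized Latt\`es maps by them. See \cite{HP} for the underlying theory of expanding maps.

Following the idea of \cite{LTYY} and \cite{DHS}, we work with factors instead of invariant subsets. A {\bf factor} of a continuous self-map $g$ of a continuum $X$ is a continuous self-map $F$ of a metrizable continuum $Y$, with a continuous surjection $\pi:X\to Y$ such that $\pi\circ g=F\circ\pi$. It is {\bf monotone} if the fibers of $\pi$ are connected, and {\bf non-trivial} if $Y$ is not a point. As in \cite{DHS}, it is {\bf topologically expanding} if $Y$ has a finite open cover whose preimages under $F^n$ have components of diameter tending uniformly to zero.

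\begin{defi}\label{def:exp}
Let $\lambda>1$. A factor is {\bf $\lambda$-expanding} if there are a compatible metric on $Y$ and constants $r,C>0$ such that $\diam A\le C\lambda^{-n}$ whenever $A\subset Y$ is connected and $\diam F^n(A)\le r$. The {\bf expansion entropy} $\he(X,g)$ is the supremum of $\log\lambda$ over all non-trivial $\lambda$-expanding monotone factors. It is zero if there are none. For $f\in{\rm Rat}_d$ we set $\he(f)=\he(\CC,f)$.
\end{defi}

For a PCF polynomial with filled Julia set $K$, Theorem \ref{theo:PCF} shows that $\he(K,f)=h(\Hc,f)$. In this sense $\he(f)$ is the core entropy of $f$ as a map of the sphere. The choice of space matters: $\he(\CC,f)=0$ for all polynomials, because the basin of infinity has to be collapsed.

The second quantity measures the cost of connecting points. Distances on $\CC$ are taken in the spherical metric $\sigma$. A set $A$ is {\bf $(n,\ep)$-small} if $\diam f^j(A)\le\ep$ for $0\le j\le n$. Let $N_n(\gamma,\ep)$ be the least number of $(n,\ep)$-small sub-paths into which a path $\gamma$ can be cut.

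\begin{defi}\label{def:path}
For a compact subset $E$ of a domain $W\subset\CC$, let $N_n(E,W,\ep)$ be the least $N$ such that any two points of $E$ are joined by a path $\gamma\subset W$ with $N_n(\gamma,\ep)\le N$. The {\bf path entropy} of $f$ is
\[\hp(f)=\sup_{E,W,\ep}\ \limsup_{n\to\infty}\frac1n\log N_n(E,W,\ep).\]
\end{defi}

Both entropies are invariant under topological conjugacy. Our first main result compares them and describes their dependence on the map.

\begin{Thm}\label{main:compare}
For every $f\in{\rm Rat}_d$ we have $\frac14\hp(f)\le\he(f)\le\hp(f)$. Moreover, $\he$ is lower semi-continuous and $\hp$ is upper semi-continuous on ${\rm Rat}_d$.
\end{Thm}

The main step is the first inequality, which produces an expanding dynamical system from a growth rate alone. It leads to a dichotomy that extends the distinction between crochet and non-crochet maps to all of ${\rm Rat}_d$.

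\begin{Thm}\label{main:dichotomy}
For $f\in{\rm Rat}_d$ the following are equivalent.
\begin{itemize}
\item[(1)] $f$ has a non-trivial topologically expanding factor.
\item[(2)] $f$ has a non-trivial monotone factor that is $\lambda$-expanding for some $\lambda>1$.
\item[(3)] $\limsup_{n}\frac1n\log\diam\big(\CC,(f^n)^*\sigma\big)>0$.
\item[(4)] $\hp(f)>0$.
\end{itemize}
The maps with these properties form an open subset of ${\rm Rat}_d$. Both entropies vanish and are continuous at every other map.
\end{Thm}

The third main result identifies the maximum.

\begin{Thm}\label{main:Lattes}
We have $\hp(f)\le\frac12\log d$, with equality if and only if $f$ is a Latt\`es map. The same holds for $\he$.
\end{Thm}

\begin{rema}\label{rem:buried}
Let $\pi$ define a $\lambda$-expanding factor. If $A$ is connected and $\diam\pi(f^nA)\le r$ for all large $n$, then $\pi(A)$ is a point. By equicontinuity, $\pi$ is therefore constant on the closure of each Fatou component. So a map satisfying Theorem \ref{main:dichotomy} has uncountably many {\em buried} points, that is, Julia points on the boundary of no Fatou component. In particular, a counterexample to Makienko's conjecture (see \cite{CMMR}) must have $\hp=0$. Theorem \ref{main:dichotomy} also shows that no limit of crochet maps has a non-trivial expanding factor.
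\end{rema}

\begin{rema}
By Theorem \ref{main:compare}, both entropies are continuous wherever they agree. This includes their zeros and the Latt\`es maps. We expect that they always agree, but we have not proved it. Thus continuity on the whole of ${\rm Rat}_d$ remains open. What we obtain is that neither entropy can jump by more than a factor of four.
\end{rema}

Section \ref{sec:general} proves the two semi-continuities and Theorem \ref{main:Lattes}. Section \ref{sec:factor} constructs expanding factors and completes the proofs of Theorems \ref{main:compare} and \ref{main:dichotomy}. The principal intermediate results are Theorems \ref{theo:PCF} to \ref{theo:limit}.

\section{General Theory of the Two Entropies}\label{sec:general}

Subsection \ref{ss:criterion} gives a finite-time criterion for an expanding factor, and Subsection \ref{ss:PCF} applies it to PCF polynomials. Subsection \ref{ss:local} proves the local estimate on which the rest of the paper depends. Subsections \ref{ss:usc} and \ref{ss:Lattes} deduce upper semi-continuity and Theorem \ref{main:Lattes}.

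A {\bf chain} is a finite sequence of sets in which consecutive members meet. It joins $x$ to $y$ if its first member contains $x$ and its last contains $y$. The letters $C,c$ denote positive constants that do not depend on the number of iterates. We write $\Lambda=\max\|Df\|>1$.

\subsection{A Criterion for Expanding Factors}\label{ss:criterion}
The following is a variant of Frink's metrization lemma \cite{Frink}.

\begin{lemm}\label{lem:criterion}
Let $g$ be a continuous self-map of a locally connected continuum $X$. Let $\rho$ be a pseudo-metric on $X$, not necessarily continuous, and write $|A|$ for the $\rho$-diameter of $A$. Suppose that $r>0$, $\nu>1$ and $m\ge1$ satisfy the following.
\begin{itemize}
\item[(i)] $|X|>r$, and every point has a neighborhood $A$ with $|A|\le r$.
\item[(ii)] If $A$ is connected and $|g^nA|\le r$ for some $m\le n<2m$, then $|A|\le r/(4\nu^m+2)$.
\end{itemize}
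Then $\he(X,g)\ge\log\nu$.
\end{lemm}

\begin{proof}
By iteration, (ii) holds for all $n\ge m$. Call a connected set $A$ with $|g^nA|\le r$ an {\em $n$-set}, and give it weight $\nu^{-n}$.

{\bf Claim}. If a chain has total weight less than $\nu^{-n-m}$, then its union $A$ satisfies $|g^nA|\le r/2$.

For a given chain and its sub-chains the claim is vacuous when $n$ is large, so we may assume it for $n+m$. Starting from one end, repeatedly remove the longest initial sub-chain of weight less than $\nu^{-n-2m}$, which may be empty, and then one more member. This cuts the chain into at most $2\nu^m+1$ parts. The union of each part is an $n'$-set for some $n'\ge n+m$. By (ii), its image under $g^n$ has $\rho$-diameter at most $r/(4\nu^m+2)$. Adding up proves the claim.

Let $\varrho(x,y)$ be the infimum of the weights of chains joining $x$ to $y$, truncated at $1$. This pseudo-metric is continuous, since by (i) each point has a neighborhood that is an $n$-set. By the claim, $\varrho(x,y)<\nu^{-m}$ implies $\rho(x,y)\le r/2$, so $\varrho\not\equiv0$. A chain of weight less than $1$ uses only $n$-sets with $n\ge1$, whence $\varrho(gx,gy)\le\nu\varrho(x,y)$. Open $\varrho$-balls of radius at most $1$ are connected. Hence the sets $\{\varrho(x,\cdot)=0\}$ are nested intersections of continua.

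Therefore the metric quotient $\pi:X\to Y$ defines a non-trivial monotone factor $F$. If $A\subset Y$ is connected and $\diam F^nA<\nu^{-m}$, then $\pi^{-1}(A)$ is an $n$-set. So $\diam A\le\nu^{-n}$.
\end{proof}

\begin{coro}\label{cor:lsc}
The function $\he$ is lower semi-continuous on ${\rm Rat}_d$, and $\he\le\hp$.
\end{coro}

\begin{proof}
Pull back to $\CC$ the metric of a non-trivial $\lambda$-expanding factor of $f$. Choose $r<|\CC|$ such that $|A|\le C\lambda^{-n}$ for connected $A$ with $|f^nA|\le2r$. Given $1<\nu<\lambda$, fix $m$ with $C\lambda^{-m}\le r/(4\nu^m+2)$. If $g$ is close to $f$, then $\rho(f^nx,g^nx)\le r/2$ for all $x$ and all $n<2m$. So Lemma \ref{lem:criterion} applies to $g$.

If $\ep$ is small, an $(n,\ep)$-small path has $\rho$-diameter at most $C\lambda^{-n}$. Hence $N_n(\gamma,\ep)\ge\rho(x,y)\lambda^n/C$ for any path $\gamma$ from $x$ to $y$, and $\hp(f)\ge\log\lambda$.
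\end{proof}

\subsection{On PCF Polynomials}\label{ss:PCF}
The next statement justifies our terminology and is not used later. It adapts the constant slope models of Parry \cite{Parry} and of Milnor and Thurston \cite{MT}.

\begin{theo}\label{theo:PCF}
If $f$ is a PCF polynomial, then $\he(K,f)=h(\Hc,f)$.
\end{theo}

\begin{proof}
We may assume that $f$ is not conjugate to $z^d$, since then both sides vanish. Take the critical, post-critical and branch points as the vertices of $\Hc$. Then $h(\Hc,f)=\log\lambda$, where $\lambda$ is the spectral radius of the transition matrix of the edges. The $n$-th preimages of the vertices cut $\Hc$ into {\em $n$-edges}. Each is mapped by $f^n$ homeomorphically onto an edge, and their number is $\lambda^ne^{o(n)}$.

Let $\pi$ define a non-trivial $\nu$-expanding factor. If $\pi$ were constant on $\Hc$, then by Remark \ref{rem:buried} it would be constant on the trees $f^{-n}(\Hc)$, hence on the Julia set, hence on $K$. So $\pi(\Hc)$ is not a point. Cut each edge into arcs whose images under $\pi$ have diameter at most $r$. Pulling back, we cover $\pi(\Hc)$ by $\lambda^ne^{o(n)}$ continua of diameter at most $C\nu^{-n}$. Thus $\nu\le\lambda$.

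Conversely, let $\lambda>1$. A non-negative eigenvector gives a non-atomic measure $\mathfrak m$ on $\Hc$ with $\mathfrak m(e)=\lambda^{-n}\mathfrak m(f^ne)$ for each $n$-edge $e$. Suppose that $\alpha\subset\Hc$ is an arc and $f^n(\alpha)$ contains no edge of positive mass. Then $\alpha$ contains no $n$-edge of positive mass, so $\mathfrak m(\alpha)\le C\lambda^{-n}$. In particular, $\mathfrak m$ is carried by the Julia set $J$.

Put $\rho(x,y)=\mathfrak m([x,y]\cap\Hc)$, where $[x,y]$ is the regulated arc in $K$. Let $r>0$ be smaller than every positive edge mass. A connected set $A\subset K$ that contains $x$ and $y$ contains $[x,y]\cap J$, because $K$ is full. Since $K$ is locally connected, this gives (i) of Lemma \ref{lem:criterion}. It also shows that $|f^nA|\le r$ implies $|A|\le C\lambda^{-n}$. So (ii) holds for any $\nu\in(1,\lambda)$ and large $m$.
\end{proof}

\subsection{Cells and the Local Estimate}\label{ss:local}
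A {\bf chart} is a univalent map $\psi:\bbD\to\CC$ with $\diam\psi(\bbD)\le1$. We write $\psi_t=\psi(\{|z|\le t\})$. Fix a rational map $g$.

\begin{defi}
An {\bf $n$-cell} in an open set $S$ is a set $\psi_{1/2}$, where $\psi$ is a chart whose range is $(n,1)$-small and lies in $S$. Let $c_n^S(x,y)$ be the least number of $n$-cells in $S$ forming a chain from $x$ to $y$. Put
\[M_n(S)=\sup\left\{c_n^{\psi(\bbD)}(x,y):\ \psi\text{ is a chart into }S,\ x,y\in\psi_{1/2}\right\}.\]
We omit $S$ when $S=\CC$.
\end{defi}

Clearly $M_0=1$. By Cauchy's estimates, $M_n\le C\max\|Dg\|^n$. They also show that two points of an $n$-cell are joined in it by a path whose first $n$ images, like the path itself, have length at most $C$. Since
\begin{equation}\label{eq:length}
N_n(\gamma,\ep)\le1+\ep^{-1}\sum_{j\le n}\len(g^j\gamma),
\end{equation}
we obtain $\hp(g)\le\limsup\frac1n\log M_n$. If $W$ is simply connected and $\diam W\le1$, then Riemann maps centered along a hyperbolic geodesic give
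\begin{equation}\label{eq:hyp}
c_n^W(x,y)\le\big(1+{\rm dist}_W(x,y)\big)M_n(W).
\end{equation}

\begin{lemm}\label{lem:step}
There is $C_d\ge1$ with the following property. If $g\in{\rm Rat}_d$ and the open sets $S$ and $g(S)$ have diameter at most $1$, then $M_{n+1}(S)\le C_dM_n(gS)$. If moreover $g$ is injective on $S$, then $M_{n+1}(S)\le M_n(gS)$.
\end{lemm}

\begin{proof}
In the injective case, charts push forward to charts and $n$-cells pull back to $(n+1)$-cells.

In general, let $\psi$ be a chart into $S$. In a suitable stereographic coordinate, $\phi=g\circ\psi$ is holomorphic and at most $d$-to-one. We claim that $\{|z|\le\frac12\}$ is covered by boundedly many open sets $U$ of the following kind. The set $U$ lies in a topological disk $U'\subset\bbD$ which $\phi$ maps properly onto a round disk $B$, and $\frac12B$ contains $\phi(U)$ and the critical values of $\phi|_{U'}$.

For a single $\phi$, such a finite cover comes from the local form $z\mapsto z^k$, and it persists under small perturbations. The holomorphic functions that are at most $d$-to-one, normalized by $\phi(0)=0$ and $\max_{|z|\le1/2}|\phi|=1$, form a compact family \cite[Chapter 2]{Hayman}. This proves the claim.

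Take $z,w\in U$. Join the center of $B$ to $\phi(z)$, to $\phi(w)$ and to each critical value of $\phi|_{U'}$ by a chain of at most $M_n(gS)$ $n$-cells in $B$. The union $G$ of these chains is a continuum containing all the critical values. Hence $U'\cap\phi^{-1}(G)$ is connected.

Under a proper holomorphic self-map of $\bbD$ of degree at most $d$, the preimage of $\{|z|\le\frac12\}$ has at most $d$ components, each of bounded hyperbolic diameter \cite[Lemma 2.2]{CJY}. Apply this over the range of the chart of each cell of $G$. It follows that $\psi(U'\cap\phi^{-1}G)$ is covered by $CM_n(gS)$ $(n+1)$-cells in $\psi(\bbD)$. Among them is a chain from $\psi(z)$ to $\psi(w)$.
\end{proof}

The next estimate is in the spirit of Yomdin's theory \cite{Yomdin}. It holds because univalent steps cost nothing, while critical steps are rare away from super-attracting cycles.

\begin{theo}[{\bf Local Estimate}]\label{theo:local}
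Given $f\in{\rm Rat}_d$ and $\eta>0$, there are $\ep\in(0,\frac18)$, $C_0\ge1$ and a neighborhood $\mathcal U$ of $f$ with the following property. Let $g\in\mathcal U$, let $\psi$ be a chart, and let $\gamma\subset\psi_{3/4}$ be a path from $x$ to $y$. Then, for the map $g$ and all $m,n\ge0$,
\[c_{m+n}^{\psi(\bbD)}(x,y)\le C_0e^{\eta m}N_m(\gamma,\ep)M_n.\]
\end{theo}

\begin{proof}
Fix $R$ with $(dC_d)^{(2d-2)/R}<e^\eta$. Choose a union $T$ of disjoint disks of diameter at most $1$, around the points of the super-attracting cycles, with $f(\overline T)\subset T$. Choose $\theta>0$ so that each critical point $a$ of $f$ satisfies the following. If $a$ is periodic, then $B(a,2\theta)\subset T$. Otherwise $\overline B(a,\theta)$ is disjoint from its first $R$ images.

Choose $\mathcal U$ so that these properties persist. Then choose $\ep<\theta/2$, shrinking $\mathcal U$ if necessary, so that the following hold for all $g\in\mathcal U$ and $z\in\CC$. The sets $B(z,2\ep)$ and $g(B(z,2\ep))$ have diameter at most $1$, and $g$ is injective on $B(z,2\ep)$ unless $z$ lies in some $B(a,\theta)$.

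We may assume that $\gamma$ is $(m,\ep)$-small. Put $B_j=B(g^jx,2\ep)$. Let $k$ be the least $j\le m$ with $B_j\subset T$, and let $k=m$ if there is none. The number $b$ of indices $j<k$ for which $g|_{B_j}$ is not injective is at most $(2d-2)(m/R+1)$.

Let $W$ be the component of $\psi(\bbD)\cap\bigcap_{j\le k}g^{-j}(B_j)$ that contains $\gamma$. Imposing the conditions one at a time and using the maximum principle, we see that $W$ is simply connected. Since $M_i(S)=1$ for all $i$ when $S\subset T$, Lemma \ref{lem:step} gives
\[M_{m+n}(W)\le C_d^{\,b}M_{m+n-k}(B_k)\le C_d^{\,b}M_n.\]

It remains to bound $\ell={\rm dist}_W(x,y)$. Give $W$ the conformal metric that is the maximum of $4\ep|d\psi^{-1}|$ and the metrics $(g^j)^*\sigma$, $j\le k$. Each $g^j$ is at most $d^b$-to-one on $W$, so the area is at most $C(k+1)d^b\ep^2$. Every curve from $\gamma$ to $\partial W$ has length at least $\ep$.

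Identify $W$ with the strip $|{\rm Im}\,z|<\pi/2$ so that $x=0$ and $y=\ell$. Each vertical cross-cut between $x$ and $y$ meets $\gamma$, so it has length at least $\ep$. The Cauchy--Schwarz inequality gives $(\ep\ell)^2\le\pi\ell\cdot C(k+1)d^b\ep^2$. Thus $\ell\le C(m+1)d^b$, and \eqref{eq:hyp} completes the proof.
\end{proof}

Taking $n=0$ and using a round chart for each small sub-path, we obtain for every path $\gamma$ from $x$ to $y$
\begin{equation}\label{eq:cells}
c_m(x,y)\le C_0e^{\eta m}N_m(\gamma,\ep).
\end{equation}

\subsection{The Upper Semi-Continuity of the Path Entropy}\label{ss:usc}

\begin{theo}\label{theo:usc}
The function $\hp$ is upper semi-continuous on ${\rm Rat}_d$.
\end{theo}

\begin{proof}
Fix $f$, $\eta>0$ and $a>\hp(f)+\eta$, and apply Theorem \ref{theo:local}. Choose $m_1\ge1$ with $C_0e^{\eta m_1}\le e^{am_1}$. Choose $r>0$ so that sets of diameter at most $r$ are $(m_1,\ep/2)$-small for $f$. By Koebe's theorem there is $s>0$ such that $\psi_{3/4}$ contains the $3s$-neighborhood of $\psi_{1/2}$ whenever $\diam\psi_{1/2}>r$.

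Cover $\CC$ by finitely many closed disks $E_i$ of radius $s$, and let $W_i$ be the concentric open disks of radius $2s$. If $\diam\psi_{1/2}>r$, any two points of $\psi_{1/2}$ are joined by a path $\gamma\subset\psi_{3/4}$ with $N_m(\gamma,\ep/2)\le\sum_iN_m(E_i,W_i,\ep/2)$. Choose $m=m_2\ge1$ so that this sum is at most $C_0^{-1}e^{(a-\eta)m_2}$.

If $g$ is close to $f$, sets that are $(m_i,\ep/2)$-small for $f$ are $(m_i,\ep)$-small for $g$. Apply Theorem \ref{theo:local} with $m_1$ to charts with $\diam\psi_{1/2}\le r$, and with $m_2$ to the others. For the map $g$ and large $n$ we get
\[M_n\le\max\left\{e^{am_1}M_{n-m_1},\ e^{am_2}M_{n-m_2}\right\}.\]
Hence $M_n=O(e^{an})$ and $\hp(g)\le a$.
\end{proof}

\subsection{The Maximum and Latt\`es Maps}\label{ss:Lattes}
We need a cover of the sphere by univalent pull-backs of few disks. Its construction refines the counting of inverse branches in \cite{Lyubich}. We use the length-area inequality
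\begin{equation}\label{eq:area}
\big(\diam\varphi(\tfrac12B)\big)^2\le C\,{\rm area}\,\varphi(B),
\end{equation}
valid for univalent maps $\varphi$ from a round disk $B$ into $\CC$.

\begin{lemm}\label{lem:seeds}
Let $\ep_1>0$ be small. There are families $\mathcal G_j$, $j\ge0$, each of at most $C(j+1)^2$ round disks that are $(j,\ep_1)$-small, with the following property. For each $m$ there is a family $\mathcal F_m$ of triples $(j,B,\varphi)$, where $j\le m$, $B\in\mathcal G_j$ and $\varphi$ is a univalent branch of $f^{-(m-j)}$ on $B$, such that the sets $\varphi(\frac12B)$ are $(m,\ep_1)$-small and the sets $\varphi(\frac14B)$ cover $\CC$.
\end{lemm}

\begin{proof}
For each $i$ fix a family of disks of radius $2^{-i}$, with uniformly bounded overlap, whose concentric quarters cover $\CC$. All disks will be taken from these families. Let $\mathcal G_0$ be one of them, with $i$ large, and let $\mathcal F_0$ consist of its identity branches. Choose $\ep_2>0$ so that connected sets whose image under $f$ has diameter at most $\ep_2$ have diameter at most $\ep_1$.

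Call a member of $\mathcal F_m$ {\em bad} if $\varphi(B)$ contains a critical value or $\diam\varphi(\frac12B)>\ep_2$. Every other member has $d$ univalent pull-backs, which we put in $\mathcal F_{m+1}$.

For a bad member let $s=\diam\varphi(\frac14B)$. By Koebe's theorem, $\varphi(\frac12B)$ contains the $cs$-neighborhood of $\varphi(\frac14B)$. The local form of $f$ then lets us cover $f^{-1}(\varphi(\frac14B))$ by the quarters of at most $C$ disks, with diameters between $c's$ and $\ep_1$, whose images lie in $\varphi(\frac12B)$. Put these disks in $\mathcal G_{m+1}$ and their identity branches in $\mathcal F_{m+1}$.

At each step diameters drop by a bounded factor. So only $O(j+1)$ radii occur in $\mathcal G_j$, and each point lies in $O(j+1)$ of its disks. Hence each point lies in $O((m+1)^2)$ of the sets $\varphi(B)$ from $\mathcal F_m$. A bad set $\varphi(B)$ contains a critical value or, by \eqref{eq:area}, has area at least $c$. So there are $O((m+1)^2)$ bad members, which bounds $\#\mathcal G_{m+1}$.
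\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main:Lattes}}]
Let $\psi$ be a chart and $u=\|D(f^j\circ\psi)\|$. On the disk $\{|z|\le\frac12\}$ we have $u\le C\Lambda^j$ and $\int u^2\le4\pi d^j$. The mean $u$-length of a segment from a point $z_0$ of this disk to a random one is at most $C\int u(z)|z-z_0|^{-1}$. Split the integral at $|z-z_0|=\Lambda^{-j}$ and apply Cauchy--Schwarz to the outer part. This bounds it by $C\sqrt{j+1}\,d^{j/2}$. By \eqref{eq:length}, $\hp(f)\le\frac12\log d$.

A Latt\`es map is $\sqrt d$-expanding in its flat orbifold metric. So both entropies equal $\frac12\log d$ for such a map.

Now suppose that $f$ is not a Latt\`es map. Its measure of maximal entropy $\mu$ is then singular with respect to area \cite{Zdunik}. Apply Theorem \ref{theo:local} with $\eta<\frac12\log d$. Choose $m_1$ with $C_0e^{\eta m_1}\le\frac14d^{m_1/2}$, and $r>0$ so that sets of diameter at most $r$ are $(m_1,\ep)$-small. Apply Lemma \ref{lem:seeds} with $\ep_1\le\ep$ so small that $\psi_{3/4}$ contains the $2\ep_1$-neighborhood of $\psi_{5/8}$ whenever $\diam\psi_{1/2}>r$.

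{\bf Claim}. $S_m:=\sum_{\mathcal F_m}e^{\eta j}\diam\varphi(\frac14B)=o(d^{m/2})$.

The branches on a fixed $B\in\mathcal G_j$ have disjoint images. By \eqref{eq:area} and Cauchy--Schwarz, they contribute at most $Ce^{\eta j}d^{(m-j)/2}$. By dominated convergence, it suffices to prove the claim for a fixed $B$.

Given $\tau>0$, take an open set $O$ of area less than $\tau$ and an open set $O'$, compactly contained in $O$, with $\mu(O')>1-\tau$. Preimages of non-exceptional points equidistribute to $\mu$ \cite{Lyubich}. By \eqref{eq:area}, only boundedly many sets $\varphi(\frac12B)$ meet both $O'$ and the complement of $O$. So, for large $m$, all but $2\tau d^{m-j}$ branches satisfy $\varphi(\frac12B)\subset O$. By Cauchy--Schwarz, each of the two groups of branches contributes at most $Ce^{\eta j}\sqrt{\tau d^{m-j}}$. This proves the claim.

Let $x,y\in\psi_{1/2}$ for a chart $\psi$, and let $n$ be large. If $\diam\psi_{1/2}\le r$, then $c_n^{\psi(\bbD)}(x,y)\le\frac14d^{m_1/2}M_{n-m_1}$.

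Otherwise, translate the segment $[\psi^{-1}x,\psi^{-1}y]$ perpendicularly by a random distance at most $t$. Here $t\le\frac18$ is fixed so small that $\psi$ maps the tracks of the two endpoints to paths of diameter at most $r$. By Theorem \ref{theo:local}, each track can be replaced by a chain of at most $\frac14d^{m_1/2}M_{n-m_1}$ $n$-cells in $\psi(\bbD)$.

The image of the translate meets a set of diameter $s\le\ep_1$ with probability at most $Cs$. So some translate meets members $\varphi(\frac14B)$ of $\mathcal F_m$ of total weight $\sum e^{\eta j}\le CS_m$. By the injective case of Lemma \ref{lem:step} and by Theorem \ref{theo:local}, two points of such a member are joined in $\varphi(\frac12B)\subset\psi(\bbD)$ by a chain of at most $M_{n-m+j}(B)\le C_0e^{\eta j}M_{n-m}$ $n$-cells. For a fixed large $m$, we conclude that
\[M_n\le\tfrac12d^{m_1/2}M_{n-m_1}+\tfrac14d^{m/2}M_{n-m}.\]
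Thus $d^{-n/2}M_n$ decays exponentially, and $\he(f)\le\hp(f)<\frac12\log d$.
\end{proof}

\section{From Positive Entropy to Expanding Factors}\label{sec:factor}

In this section $f$ is fixed. Put $\Delta_n=\max_{x,y}c_n(x,y)$ and $\delta=\limsup\frac1n\log\Delta_n\le\log\Lambda$. Subsection \ref{ss:global} shows that $\hp(f)\le2\delta$. The next three subsections show that $\delta\le2\he(f)$. Subsection \ref{ss:metrics} builds metrics that are almost expanded by $f$, Subsection \ref{ss:limit} studies their limit, and Subsection \ref{ss:shrink} proves that pull-backs shrink there. Subsection \ref{ss:proofs} collects the results.

\subsection{Local and Global Distances}\label{ss:global}

\begin{lemm}\label{lem:area}
If the union of a chain of $q$ cells has diameter at least $r$, then its area is at least $cr^2/q$.
\end{lemm}

\begin{proof}
Choose disjoint members greedily, in order of decreasing diameter. Each member meets a chosen one that is at least as large. So the chosen diameters $s_i$ satisfy $3\sum s_i\ge r$. By Koebe's theorem, the area is at least $c\sum s_i^2\ge c(\sum s_i)^2/q$.
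\end{proof}

\begin{lemm}\label{lem:global}
$\hp(f)\le2\delta$.
\end{lemm}

\begin{proof}
Let $E\subset W$ be as in Definition \ref{def:path}. We may assume that $E$ is connected and that its $r$-neighborhood lies in $W$, where $0<r<1$. Every $n$-cell is covered by boundedly many $n$-cells whose charts have range of diameter at most $r/4$.

Join $x\in E$ to its antipode by at most $q=C\Delta_n$ such cells, and stop at the first one that leaves $B(x,r/2)$. This gives a chain in $W$, of area at least $c/q$ by Lemma \ref{lem:area}. The chains of $x$ and $x'$ are disjoint if $c_n^W(x,x')>2q$. So $E$ is covered by $Cq$ balls of radius $2q$ for $c_n^W$. As $E$ is connected, $c_n^W\le Cq^2$ on $E\times E$. Now use \eqref{eq:length}.
\end{proof}

\subsection{Metrics That Are Almost Expanded}\label{ss:metrics}

\begin{theo}\label{theo:metrics}
Let $1<\lambda<e^{\delta/2}$. There are metrics $\rho_k$ of diameter $1$ on the set $\CC$, and numbers $\kappa_k\to0$, with the following properties.
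\begin{itemize}
\item[(a)] Each point has a spherical neighborhood of $\rho_k$-diameter at most $\kappa_k$.
\item[(b)] Any $x,y$ are joined by a path whose points $z$ satisfy $\rho_k(x,z)+\rho_k(z,y)\le\rho_k(x,y)+\kappa_k$.
\item[(c)] $\rho_k(fx,fy)\le2\Lambda\rho_k(x,y)$.
\item[(d)] For any $x,y$ there is $y'\in f^{-1}(y)$ with $\rho_k(x,y')\le\lambda^{-1}\rho_k(fx,y)+\kappa_k$.
\end{itemize}
\end{theo}

\begin{proof}
Choose $\eta>0$ with $2\log\lambda+8\eta<\delta$, and take $\ep$ and $C_0$ from Theorem \ref{theo:local}. Put $L(\gamma)=N_0(\gamma,\ep)$. Given $n$, define
\[\Phi(\gamma)=\sum_{j\le n}\lambda^{-j}L(f^j\gamma)+\sum_{j>n}\lambda^{-n}(2\Lambda)^{n-j}L(f^j\gamma).\]
The functional $\Phi$ is subadditive. Its values on $q$ non-overlapping sub-paths of $\gamma$ add up to at most $\Phi(\gamma)+Cq$. Two points of an $n$-cell are joined by a path of bounded length with $\Phi\le C$. Comparing consecutive weights gives
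\begin{equation}\label{eq:Phi}
\Phi(f\gamma)\le2\Lambda\Phi(\gamma),\qquad\Phi(\gamma)\le L(\gamma)+\lambda^{-1}\Phi(f\gamma).
\end{equation}
Also $N_n(\gamma,\ep)\le\sum_{j\le n}L(f^j\gamma)\le\lambda^n\Phi(\gamma)$.

For $x\ne y$, let $\rho(x,y)$ be the infimum of $\Phi$ over paths from $x$ to $y$. Let $D$ be the diameter of this metric. By \eqref{eq:cells}, $\Delta_n\le C_0e^{\eta n}\lambda^nD$. So there are infinitely many $n$ with
\[\lambda^ne^{6\eta n}\le D\le C\Lambda^n.\]
We take for $\rho_k$ the metrics $\rho/D$ along these $n$. Properties (a), (b) and (c) follow from the remarks above. For (d), we must make the term $L(\gamma)$ in \eqref{eq:Phi} negligible. Choose $\ep'>0$ so that connected sets whose image under $f$ has diameter at most $\ep'$ have diameter at most $\ep$.

{\bf Claim}. Any $x\ne y$ are joined by a path $\alpha$ with $\Phi(\alpha)\le\rho(x,y)+o(D)$ and $N_0(\alpha,\ep')=o(D)$, uniformly in $x$ and $y$.

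Take a path $\gamma$ from $x$ to $y$ with $\Phi(\gamma)\le\rho(x,y)+1$, and put $Q=\lceil\sqrt{2\lambda^nD}\,\rceil\le Ce^{-3\eta n}D$. We cut $\gamma$ in two ways. First cut it into at most $Q^2$ {\em pieces}, each $(n,\ep)$-small. Then, independently, cut it into {\em units} of diameter exactly $\ep'$, except that the last one may be smaller. Call a unit {\em slow} if it is not the last and is covered by at most $Q+1$ consecutive pieces. At most $Q+1$ units are not slow.

For a slow unit $u$, let $P(u)$ be the shortest run of consecutive pieces that covers it. Let $U(u)$ be the set of points at $c_n$-distance at most $C_0e^{\eta n}$ from $P(u)$. By \eqref{eq:cells}, $U(u)$ contains a chain of at most $C_0e^{\eta n}(Q+1)$ cells with diameter at least $\ep'$. By Lemma \ref{lem:area}, this chain has area at least $ce^{-\eta n}/Q$.

There are at most $Q^4$ different sets $U(u)$, and $\log Q=O(n)$. Choosing points at random, we find a set $H$ of at most $Cne^{\eta n}Q$ points that meets all of them. Assign to each slow unit $u$ a point $z(u)\in H\cap U(u)$, and a point $p(u)$ on $u$ with $c_n(p(u),z(u))\le2C_0e^{\eta n}$.

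Now travel along $\gamma$. On entering a slow unit $u$, let $u'$ be the last slow unit with $z(u')=z(u)$. If $u'\ne u$, follow $u$ as far as $p(u)$, pass to $p(u')$ through at most $4C_0e^{\eta n}$ $n$-cells, and continue along $u'$. The resulting path $\alpha$ has at most $\#H$ detours and uses parts of at most $2\#H+Q+1$ units. So both $N_0(\alpha,\ep')$ and $\Phi(\alpha)-\Phi(\gamma)$ are at most $Cne^{2\eta n}Q=o(D)$. This proves the claim.

To obtain (d), join $f(x)$ to $y$ by such a path $\alpha$, and lift it to a path $\beta$ starting at $x$. Then $L(\beta)\le N_0(\alpha,\ep')$, and \eqref{eq:Phi} gives $\Phi(\beta)\le\lambda^{-1}\rho(fx,y)+o(D)$.
\end{proof}

\subsection{The Limit Space}\label{ss:limit}
We keep the metrics $\rho_k$ of Theorem \ref{theo:metrics}. By (d), each point is within $\lambda^{-j}+j\kappa_k$ of any given fiber of $f^j$. So Gromov's compactness theorem applies \cite[\S7.4]{BBI}. Along a subsequence there are a compact metric space $Y$ of diameter $1$ and maps $p_k:\CC\to Y$ that change $\rho_k$-distances by $o(1)$ and have $o(1)$-dense images. By (a) and (b), $Y$ has midpoints, so it is geodesic.

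By (c), after passing to a further subsequence, there is a $2\Lambda$-Lipschitz map $F:Y\to Y$ such that $p_k\circ f$ and $F\circ p_k$ are uniformly $o(1)$-close. We may also assume that $p_k(v)$ converges for each point $v$ of a critical orbit.

By (d), if $p_k(y_k)\to y$, then every point of $F^{-1}(y)$ is a limit of points of $p_k(f^{-1}y_k)$. So the fibers of $F$ have at most $d$ points. Also by (d), $F(B(y,r))\supset B(Fy,\lambda r)$. Hence $F$ is open, and a path of length $\ell$ lifts, from any preimage of its initial point, to a path of length at most $\ell/\lambda$. To see the latter, lift fine subdivisions and pass to a limit.

We shall move between $\CC$ and $Y$ by two rules, which follow from (a) and (b).
\begin{itemize}
\item[(T1)] If the sets $A_k\subset\CC$ are connected, then each Hausdorff limit of $p_k(A_k)$ is a continuum.
\item[(T2)] If $U\subset Y$ is a continuum, then any two points that $p_k$ maps within $o(1)$ of $U$ are joined by a polygonal path that $p_k$ maps within $o(1)$ of $U$.
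\end{itemize}

Recall that a {\em true cyclic element} of $Y$ is a maximal non-degenerate connected subset without cut points. The following facts are in \cite[Chapter IV]{Whyburn}. Only finitely many true cyclic elements exceed any given positive diameter, and $Y$ is a dendrite if there are none. If $E$ is one of them, then $E$ meets every connected set in a connected set, and each component of $Y\setminus E$ has exactly one boundary point. Sending each component to that point defines a continuous retraction ${\rm pr}_E:Y\to E$.

\begin{lemm}\label{lem:cactoid}
Each true cyclic element of $Y$ is homeomorphic to the $2$-sphere.
\end{lemm}

\begin{proof}
By \cite[\S61]{Kuratowski}, it suffices to verify Janiszewski's property: if $A,B\subset Y$ are continua and $A\cap B$ is disconnected, then $A\cup B$ separates $Y$.

Split $A\cap B$ into two non-empty compact sets. Choose a continuous map $\phi$ from a closed neighborhood $O$ of $A\cup B$ to the unit circle that takes the values $1$ and $-1$ on these two sets, maps $A$ into the upper half-circle, and maps $B$ into the lower one. By (T2) there are loops $\gamma_k\subset\CC$ whose images under $p_k$ run from one of the two sets to the other near $A$, and return near $B$.

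Suppose that $A\cup B$ does not separate $Y$. Then $Y\setminus O$ is empty or lies in a continuum disjoint from $A\cup B$. By (T2), $p_k^{-1}(Y\setminus O)$ lies in one component of $\CC\setminus\gamma_k$. The complement $X_k$ of that component is a non-separating continuum, and $p_k(X_k)\subset O$. By (a) and a partition of unity, $\phi\circ p_k$ is $o(1)$-close on $X_k$ to a continuous map to the circle. This map has a continuous logarithm, since $X_k$ does not separate $\CC$. But it has degree $\pm1$ along $\gamma_k$, a contradiction.
\end{proof}

From now on we call the true cyclic elements {\bf spheres}. A finite set does not separate a sphere and $F$ has finite fibers. So $F$ maps each sphere into a unique sphere.

Call a continuum $U\subset Y$ {\bf filled} if any two points separated by $U$ are separated by a single point of $U$. Examples are the sub-continua of $Y$ when $Y$ is a dendrite, the spheres, and the sub-continua of a sphere $E$ that do not separate $E$. Let $\ell(U)\in[0,\infty]$ be the diameter of $U$ in its own path metric.

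\begin{lemm}\label{lem:center}
For each $R\ge1$ there is $r_R>0$ with the following property. If $U$ is filled and $\diam U<r_R$, then each component $U'$ of $F^{-R}(U)$ satisfies $\ell(U')\le2\lambda^{-R}\ell(U)$.
\end{lemm}

\begin{proof}
Let $V\subset Y$ be the finite set of limits of $p_k(v)$, where $v$ runs over the critical values of $f^R$. Call $y\in U$ a {\em center} of $U$ if $V\cap U\subset\{y\}$ and any two points of $V$ separated by $U$ are separated by $y$.

{\bf Claim 1}. Every sufficiently small filled continuum has a center.

It suffices to consider a sequence of filled continua $U_i$ converging to a point $y_0$. The points of $V$ that lie in one component of $Y\setminus\{y_0\}$ are contained in a sub-continuum of that component. For large $i$, $U_i$ misses these finitely many continua. If $y_0\in U_i$, then $y_0$ is a center.

Otherwise $U_i$ lies in a component $O$ of $Y\setminus\{y_0\}$, and $Y\setminus O$ is connected. So each of $V\cap O$ and $V\setminus O$ lies in a connected set that misses $U_i$. If $U_i$ separates these two sets, then so does one of its points, and that point is a center. If not, any point of $U_i$ is a center.

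{\bf Claim 2}. If $y$ is a center of $U$, then $U'$ contains at most one point of $F^{-R}(y)$.

Let $y_1,y_2\in U'\cap F^{-R}(y)$. There are continua $C_1,\dots,C_q\subset Y\setminus U$, lying in different components of $Y\setminus\{y\}$, that cover $V\setminus\{y\}$. Fix $t>0$ so small that they miss $B(y,3t)$. For large $k$, properties (a), (b) and (T2) provide the following objects in $\CC$.
\begin{itemize}
\item A path $\beta$ that $p_k$ maps close to $U'$, from near $y_1$ to near $y_2$. After a perturbation, $\alpha=f^R\beta$ avoids the critical values of $f^R$.
\item Continua $C_i'$ that $p_k$ maps close to $C_i$, containing the critical values whose limits lie in $C_i$.
\item A compact connected region $Z$, bounded by finitely many disjoint polygons, with $p_k^{-1}(B(y,t))\subset{\rm int}\,Z$ and $p_k(Z)\subset B(y,2t)$.
\end{itemize}
The interior of $Z$ contains the endpoints of $\alpha$ and all the remaining critical values. The sets $C_i'$ miss both $Z$ and $\alpha$. By (T1), they lie in different components of $\CC\setminus Z$.

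Thus each component of $\CC\setminus Z$ is a Jordan disk whose critical values lie in a single continuum missed by $\alpha$. So $\alpha$ can be pushed into $Z$ by a homotopy that fixes its endpoints and avoids the critical values. Lifting the homotopy, we join the endpoints of $\beta$ inside $f^{-R}(Z)$. By (T1), $y_1$ and $y_2$ lie in a sub-continuum of $F^{-R}(\overline B(y,2t))$. Letting $t\to0$, we find that they lie in a sub-continuum of the finite set $F^{-R}(y)$. So $y_1=y_2$.

Finally, given $x\in U'$, lift a shortest path in $U$ from $F^R(x)$ to the center. The lift lies in $U'$ and has length at most $\lambda^{-R}\ell(U)$. By Claim 2, its endpoint does not depend on $x$.
\end{proof}

\subsection{The Shrinking of Pull-Backs}\label{ss:shrink}
The preimages of a filled continuum need not be filled, so Lemma \ref{lem:center} cannot simply be iterated. We get around this by retracting to a cycle of spheres.

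\begin{theo}\label{theo:limit}
If $1<\lambda<e^{\delta/2}$, then $\he(f)\ge\log\lambda$.
\end{theo}

\begin{proof}
Fix $1<\nu<\nu_1<\lambda$. We shall find a continuous pseudo-metric $\rho\not\equiv0$ on $Y$, with diameters denoted by $|\cdot|$, and $r>0$ such that
\begin{equation}\label{eq:shrink}
|A|\le C\nu_1^{-n}\quad\text{for every continuum $A\subset Y$ with }|F^nA|\le r.
\end{equation}

{\bf Case 1}. $Y$ is a dendrite. Let $\rho$ be its metric, and choose $R$ with $2\lambda^{-R}\le\nu_1^{-R}$. All sub-continua are filled and satisfy $\ell(U)=\diam U$. Iterating Lemma \ref{lem:center} gives \eqref{eq:shrink} when $R$ divides $n$. Since $F$ is Lipschitz, the general case follows after decreasing $r$.

{\bf Case 2}. $Y$ contains a sphere. We first find a periodic one. Choose $R$ with $\lambda^R>2$. If $E,E'$ are spheres with $F^R(E)\subset E'$ and $\diam E'<r_R$, then $\diam E\le2\lambda^{-R}\diam E'$ by Lemma \ref{lem:center}. So the forward orbit of a sphere returns infinitely often to the finitely many spheres of diameter at least $r_R$. Hence there is a cycle of spheres $E_i$, $i\in\mathbb Z/p\mathbb Z$, with $F(E_i)\subset E_{i+1}$.

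Now let $R$ be a multiple of $p$ with $2\lambda^{-R}\le\nu_1^{-R}$. Let $E$ be one of the $E_i$, and put $G=F^R|_E$. We show that $G$ is a branched covering.

Suppose that a component $O$ of $Y\setminus E$, with boundary point $a$, meets $F^{-R}(E)$. Then $F^R(O)\cap E$ is non-empty and open in $E$, and becomes closed when $F^R(a)$ is added. So it contains $E\setminus\{F^R(a)\}$. There are therefore at most $d^R$ such components. Away from their boundary points, $G$ is open because $F^R$ is.

Let $a$ be one of these boundary points. Take a small closed disk $B\subset E$ around $a$ that contains no other such point and no other preimage of $G(a)$. Then $G(B\setminus\{a\})$ meets a small punctured disk around $G(a)$ in a non-empty set that is both open and closed. So $G$ is open at $a$ too. By Sto\"{\i}low's theorem \cite[Chapter X]{Whyburn}, the finite-to-one open map $G$ is a branched covering.

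Choose $r_1<r_R$ smaller than the distance between any two critical values of $G$. Let $U\subset E$ be a continuum that does not separate $E$, with $\ell(U)\le r_1$. It contains at most one critical value of $G$, so no component $U'$ of $G^{-1}(U)$ separates $E$. Moreover, $U'$ is the intersection of $E$ with a component of $F^{-R}(U)$, and arcs between points of $E$ stay in $E$. So Lemma \ref{lem:center} gives $\ell(U')\le\nu_1^{-R}\ell(U)$, and this step can be iterated.

Every sufficiently small subset of $E$ lies in such a $U$. Indeed, take a small closed ball of $E$ and add all its complementary components in $E$ except the largest. The result is small, since $E$ is a topological sphere. It contains a geodesic from each of its points to the center of the ball.

Using again that $F$ is Lipschitz, we find $r>0$ such that $\diam A\le C\nu_1^{-n}$ for every continuum $A\subset E_i$ with $\diam F^nA\le r$. Put
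\[\rho(x,y)=\max_i\ {\rm dist}\big({\rm pr}_{E_i}(x),{\rm pr}_{E_i}(y)\big).\]
For a continuum $A\subset Y$, the set ${\rm pr}_{E_i}(A)$ is the continuum $A\cap E_i$ if this is non-empty, and is a point otherwise. As $F^n(A\cap E_i)\subset F^n(A)\cap E_{i+n}$, we obtain \eqref{eq:shrink}.

In both cases, decrease $r$ so that $r<|Y|$, and fix $m$ with $C\nu_1^{-m}<r/(4\nu^m+2)$. Consider the pseudo-metric $\rho(p_k(x),p_k(y))$ on $\CC$. For large $k$ it satisfies (i) of Lemma \ref{lem:criterion}, by (a). It also satisfies (ii). Otherwise, since (ii) involves only finitely many iterates, (T1) would give a continuum violating \eqref{eq:shrink}. Hence $\he(f)\ge\log\nu$.
\end{proof}

\subsection{Proofs of Theorems \ref{main:compare} and \ref{main:dichotomy}}\label{ss:proofs}

\begin{proof}[{\bf Proof of Theorem \ref{main:compare}}]
By Lemma \ref{lem:global} and Theorem \ref{theo:limit}, $\hp(f)\le2\delta\le4\he(f)$. The remaining assertions are Corollary \ref{cor:lsc} and Theorem \ref{theo:usc}.
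\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main:dichotomy}}]
Clearly (2) implies (1). Assume (1), and pull back a metric of the factor to $\CC$. Let $r$ be smaller than both the diameter of the factor and a Lebesgue number of its cover. Then Lemma \ref{lem:criterion} applies with $m$ large and $\nu^m=2$. This gives (2).

Assume (2), and take two points with different images in the factor. A path between them of $(f^n)^*\sigma$-length $\ell$ can be cut into $C(\ell+1)$ sub-paths whose images in the factor have diameter at most $C\lambda^{-n}$. So $\ell+1\ge c\lambda^n$, which gives (3).

If $\hp(f)=0$, then $\delta=0$ by \eqref{eq:cells}. Since $\diam(\CC,(f^n)^*\sigma)\le C\Delta_n$, (3) fails. Thus (3) implies (4). Finally, (4) implies (2) by Theorem \ref{main:compare}.

The set $\{\he>0\}$ is open by lower semi-continuity. At any other map $\hp=0$. Continuity there follows from $0\le\he\le\hp$ and the upper semi-continuity of $\hp$.
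\end{proof}

\end{document}
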